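\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{List-edge coloring multigraphs without hard-core distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iliopoulos and Sinclair that a multigraph with fractional
chromatic index $\chi$ can be edge colored, in expected polynomial time, from arbitrary lists of size
$(1+o(1))\chi$. The argument also proves the underlying existence theorem of Kahn, and shows that
lists of size $\chi+O(\chi^{0.99})$ suffice. In place of hard-core distributions we use a random
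matching that is a local function of independent coin flips, so that the only local lemma we need is
that of Moser and Tardos.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a loopless multigraph of maximum degree $\Delta$, and suppose that each edge $e$
comes with a list $L(e)$ of colors. A \emph{list-edge coloring} gives every edge a color from its list
in such a way that each color class is a matching. The least $q$ for which all lists of size $q$ admit
such a coloring is the \emph{list chromatic index} $\chi_e^\ell(G)$. Restricting to identical lists
gives the \emph{chromatic index} $\chi_e(G)$.

A \emph{fractional edge coloring} puts nonnegative weights on the matchings of $G$ so that the
matchings through each edge have total weight at least $1$. The least possible sum of all the weights
is the \emph{fractional chromatic index} $\chi_e^*(G)$. We have
$\Delta\le\chi_e^*\le\chi_e\le\chi_e^\ell\le 2\Delta-1$, the last inequality coming from greedy
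coloring. Kahn proved that the three indices agree asymptotically, treating first
$\chi_e$~\cite{KahnChrom} and then $\chi_e^\ell$.

\begin{theorem}[\cite{KahnList}]\label{thm:kahn}
For multigraphs, $\chi_e^\ell(G)\le(1+o(1))\chi_e^*(G)$ as $\chi_e^*(G)\to\infty$.
\end{theorem}

The main theorem of Iliopoulos and Sinclair~\cite{IS} says that such a coloring can be constructed in
expected polynomial time. We give a simpler proof of their theorem, in the following quantitative
form. Running times are measured in the size of the input, that is, of $G$ and the lists.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Given a
multigraph $G$ and a list of at least $\chi_e^*(G)+C\chi_e^*(G)^{0.99}$ colors for each edge, the
algorithm outputs a list-edge coloring of $G$, and its expected running time is polynomial.
\end{theorem}

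Theorem~\ref{thm:kahn} follows, and identical lists give the result of~\cite{IS} on ordinary edge
coloring. For ordinary edge coloring much more is known: there are the deterministic algorithms of
Sanders and Steurer~\cite{SS} and Scheide~\cite{Scheide}, and Chen, Jing and Zang~\cite{CJZ} have
proved the Goldberg--Seymour conjecture. We use none of these results.

The earlier treatments of the list theorem that we know of~\cite{KahnList,MRbook,AEH,IS} all rest on
hard-core distributions on matchings. They need the correlation decay theorem of Kahn and
Kayll~\cite{KK}, a Lopsided Lov\'asz Local Lemma, and control of the hard-core marginals through the
iterations of a semi-random procedure. The algorithm of~\cite{IS} also needs Markov chain sampling and
approximate counting~\cite{JS}, the computation of maximum-entropy distributions~\cite{SV}, and the
convergence criterion of~\cite{AIK}. Our proof takes three things from the literature: the
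Moser--Tardos algorithm, standard concentration inequalities, and the polynomial solvability of the
linear program defining $\chi_e^*$.

We are not aware of an earlier power-saving error term for general multigraphs, and we have not tried
to optimize the exponent. For simple graphs, Molloy and Reed~\cite{MRlist} obtained a far smaller error
term.

\subsection{Technical Overview}

Write $\chi=\chi_e^*(G)$. Our main tool is a random matching that contains each edge with probability
about $1/\chi$ and is a local function of independent random variables. To build it, we regard a
fractional edge coloring as a sequence of matchings and merge them in pairs along a binary tree. The
union of two matchings consists of paths and cycles. We cut these at random into short pieces, and let
each piece choose one of the two matchings by a fair coin.

Give each color its own copy of this random matching, and consider a bundle of at least about
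$\sqrt\chi$ parallel edges. For each edge of the bundle, the number of colors in its list whose
matching passes through the bundle is concentrated, and it exceeds the size of the bundle. So all such
\emph{heavy} edges can be colored greedily, in a single step.

The remaining \emph{light} edges have small multiplicities, so the basic semi-random method for simple
graphs applies to them. We need only check that the colors left over by the heavy edges look
independent from vertex to vertex. This can fail for the two endpoints of a light edge, but a
second-moment argument shows that it fails for few edges at each vertex. These edges, together with
those that lose a conflict in the semi-random phase, are colored greedily from a small reserve.

Several of the ingredients are known. Merging matchings along short alternating paths, so that
marginals are nearly preserved and linear functions are concentrated, is the idea of Chekuri,
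Vondr\'ak and Zenklusen~\cite{CVZ}. We arrange it so that the outcome is also local. Long paths and
cycles are chopped for a similar purpose in Fischer's distributed rounding~\cite{Fischer}. The
semi-random method for list-edge coloring goes back to Kahn~\cite{KahnHyp}; see~\cite{BDLP} for a
weighted form. Our rounds, in which an edge gets only one attempt, resemble those of Bhattacharya,
Grandoni and Wajc~\cite{BGW}. Reserved colors and equalizing coin flips are standard
devices~\cite{MRlist,MRbook}. Finally, the recent proof of the Alon--Kim conjecture by Qiao, Lu and
Song~\cite{QLS} has a related plan: it handles large codegrees by local random matchings and a variance
bound, and then passes to small codegrees. That work bounds the ordinary chromatic index of a
hypergraph in terms of its maximum degree, and builds its matchings differently.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:local} constructs the
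local random matching, and Section~\ref{sec:main} uses it to prove Theorem~\ref{thm:main}.

\section{Background and Preliminaries}\label{sec:prelim}

Throughout, $\eps$ is the reciprocal of an integer and is smaller than a suitable absolute constant.
Constants implicit in $O(\cdot)$ are absolute, and distances are measured in $G$. A sum over edges $uv$
counts parallel edges separately.

\subsection{The Algorithmic Local Lemma}

\begin{theorem}[Moser and Tardos~\cite{MT}]\label{thm:MT}
Consider $N$ events, called \emph{flaws}, each determined by a subset of a finite family of
independent random variables. Suppose that each flaw has probability at most $p$ and shares variables
with at most $D\ge1$ others, where $\mathrm{e}p(D+1)\le1$. Sample all the variables and, as long as
some flaw is present, resample the variables of one such flaw. Then a flawless outcome is reached after
at most $N/D$ resamplings in expectation.
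\end{theorem}

Each of our variables and flaws will be \emph{located} at a vertex of $G$. Those associated with an
edge are located at one of its endpoints.

\begin{corollary}\label{cor:LLL}
Suppose that $\Delta\le\exp(1/\eps)$ and that
\begin{enumerate}[(a)]
\item at most $\exp(1/\eps)$ flaws are located at each vertex;
\item each flaw is determined by the variables located within distance $\eps^{-4}$ of it;
\item each flaw has probability at most $\exp(-\eps^{-6})$.
\end{enumerate}
Then a flawless outcome is reached after at most $N$ resamplings in expectation.
\end{corollary}

\begin{proof}
Flaws that share a variable are within distance $2\eps^{-4}$ of each other. So we may take
$D=\exp(1/\eps)(\Delta+1)^{2\eps^{-4}}\le\exp(5\eps^{-5})$.
\end{proof}

In all our applications there are polynomially many variables and flaws. The variables have explicit
rational distributions, and the flaws can be tested exactly in polynomial time. Hence
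Corollary~\ref{cor:LLL} finds a flawless outcome in expected polynomial time.

\subsection{Concentration Inequalities}

A random variable $X$ has \emph{variance proxy} $\sigma^2$ if
$\ex\exp(\theta(X-\ex X))\le\exp(\theta^2\sigma^2/2)$ for all real $\theta$. In that case
$\Var X\le\sigma^2$ and $\Pr(|X-\ex X|\ge a)\le2\exp(-a^2/2\sigma^2)$ for all $a>0$.

\begin{lemma}\label{lem:conc}
Let $X$ be a function of finitely many independent random variables.
\begin{enumerate}[(a)]
\item If changing the $j$-th variable changes $X$ by at most $a_j$, then $X$ has variance proxy
$\sum_ja_j^2$.
\item If $X=\sum_uX_u$, where $0\le X_u\le a_u$ and each variable influences at most two of the $X_u$,
then $X$ has variance proxy $\sum_ua_u^2$.
\item If $X$ is a sum of independent indicators, $\ex X\ge\mu$ and $0<\delta<1$, then
$\Pr(X\le(1-\delta)\mu)\le\exp(-\delta^2\mu/2)$.
\end{enumerate}
\end{lemma}

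Parts (a) and (c) are the bounded differences inequality and the Chernoff bound; see~\cite{BLM}. For
(b), Finner's inequality~\cite{Finner} says that $\ex\prod_ug_u\le\prod_u(\ex g_u^2)^{1/2}$ whenever
each variable influences at most two of the nonnegative functions $g_u$. Take
$g_u=\exp(\theta(X_u-\ex X_u))$, and bound $\ex g_u^2$ by applying (a) to the single variable $X_u$.
This gives proxy $2\sum_u a_u^2$, and Hoeffding's lemma $\ex g_u^2\le\exp(\theta^2a_u^2/2)$ in place of
(a) gives the stated one.

\subsection{Fractional Edge Colorings}

Separation for the dual of the program defining $\chi_e^*$ is the maximum-weight matching problem. The
ellipsoid method therefore gives the following.

\begin{theorem}[\cite{Edmonds,GLS}]\label{thm:LP}
An optimal fractional edge coloring of $G$, in which at most $|E|$ matchings have positive weight, can
be computed in polynomial time.
\end{theorem}

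\section{Local Random Matchings}\label{sec:local}

Let $M_1,\dots,M_K$ be matchings of $G$, not necessarily distinct. For a \emph{labeling}
$w:V\to[K]$, define
\[
M(w)=\{e=uv:\ w(u)=w(v)=i\text{ and }e\in M_i\text{ for some }i\}.
\]
This is a matching, because an edge of $M(w)$ at $v$ must belong to $M_{w(v)}$. The key lemma is the
following.

\begin{lemma}\label{lem:label}
Let $K=2^h$ with $h\le1/(2\eps)$. There is a random labeling $w$ such that:
\begin{enumerate}[(a)]
\item each $w(v)$ is uniformly distributed on $[K]$;
\item if an edge $e$ lies in $t$ of the $K$ matchings, then $\Pr(e\in M(w))\ge(1-\eps)t/K$;
\item for any functions $f_v:[K]\to[0,a_v]$, the sum $\sum_vf_v(w(v))$ has variance proxy
$2\eps^{-3}\sum_va_v^2$;
\item $w$ is computed, in time polynomial in $K$ and the size of $G$, from independent random bits
located at the vertices, and $w(v)$ depends only on the bits within distance $\eps^{-4}/2$ of $v$.
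\end{enumerate}
\end{lemma}

To use Lemma~\ref{lem:label} with $\eps$ a fixed power of $1/\chi$, we need a fractional edge coloring
in which the number of matchings is bounded in terms of $\chi$ alone. Lemma~\ref{lem:label} itself lets
us find one.

\begin{lemma}\label{lem:few}
Suppose that $\chi=\chi_e^*(G)$ is sufficiently large, and let $\eps=1/\lceil\chi^{1/100}\rceil$. In
expected polynomial time we can find matchings $M_1,\dots,M_K$, where $K<2\chi^2$ is a power of two,
such that every edge lies in the same number $t$ of them, and $k:=K/t$ satisfies
\[
\frac{\chi}{1-3\eps}\le k\le(1+O(\eps))\chi .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:label}}

\paragraph{The merging procedure.}
Let $b=\eps^{-3}$. We define a random labeling with values in an interval $J$ by recursion, and $w$ is
the result for $J=[K]$. If $J=\{i\}$, every vertex gets the label $i$. Otherwise:
\begin{enumerate}
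\item Independently construct labelings $w'$ and $w''$ for the two halves of $J$. Let $F$ be the
spanning subgraph with edge set $M(w')\cup M(w'')$. It has maximum degree at most two.
\item Delete each edge of $F$ independently with probability $\eps^2$.
\item Partition $V$ into \emph{pieces}. Each component of what remains of $F$ that has at most $b$
vertices is a piece. Each vertex of a larger component is a piece by itself.
\item Each piece flips a fair coin. On heads its vertices take their labels from $w'$, and on tails
from $w''$.
\end{enumerate}
For each interval $J$ in the recursion we use a fresh deletion bit for every edge of $G$ and a fresh
coin for every vertex. A piece uses the coin of its first vertex in a fixed ordering of $V$.

\paragraph{Parts (a) and (d).}
Each vertex follows $w'$ or $w''$ with probability $1/2$, whatever happened in Steps 1--3. So (a) holds
by induction. To find the piece of $v$, explore its component until it is exhausted or $b+1$ vertices
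have been seen. This reads labels and bits only within distance $b$ of $v$. Thus each level of the
recursion adds at most $b$ to the radius of dependence, and $hb\le\eps^{-4}/2$. There are $K-1$ merges,
so (d) follows.

\paragraph{Part (b).}
Condition on $w'$ and $w''$, and let $e=uv$ be an edge of $F$. If $u$ and $v$ end up in different
pieces, then either $e$ is deleted, or some path in $F$ through $e$ with $b$ edges survives intact.
There are at most $b$ such paths. So $u$ and $v$ are separated with probability at most
\[
\eps^2+b(1-\eps^2)^b\le\eps^2+\eps^{-3}\exp(-1/\eps)\le2\eps^2 .
\]
Now let $e\in M_i$, and follow the $h$ merges whose intervals contain $i$. If $u$ and $v$ both have
label $i$ before such a merge, then $e\in F$, so they both keep that label with conditional probability
at least $(1-2\eps^2)/2$. Hence
\[
\Pr(w(u)=w(v)=i)\ge(1-2\eps^2)^h\,2^{-h}\ge(1-\eps)/K .
\]
These events are disjoint for different $i$, and summing gives (b).

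\paragraph{Part (c).}
Put $\sigma^2=b\sum_va_v^2$. We show by induction on $|J|$ that $X=\sum_vf_v(w(v))$ has variance proxy
$2\sigma^2$. If $|J|=1$, then $X$ is constant. Otherwise, let $X'$ and $X''$ be the corresponding sums
for $w'$ and $w''$, and condition on Steps 1--3. The conditional mean of $X$ is $(X'+X'')/2$. The coin
of a piece $P$ changes $X$ by at most $\sum_{v\in P}a_v$, and
$\sum_P(\sum_{v\in P}a_v)^2\le\sigma^2$ by Cauchy--Schwarz. By Lemma~\ref{lem:conc}(a), the
independence of $X'$ and $X''$, and the induction hypothesis,
\[
\ex\,\mathrm{e}^{\theta(X-\ex X)}
\le\mathrm{e}^{\theta^2\sigma^2/2}\cdot
\ex\,\mathrm{e}^{\frac\theta2(X'-\ex X')}\cdot\ex\,\mathrm{e}^{\frac\theta2(X''-\ex X'')}
\le\mathrm{e}^{\theta^2\sigma^2(\frac12+\frac14+\frac14)}=\mathrm{e}^{\theta^2\sigma^2},
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:few}}

The \emph{density} of a sequence of $K$ matchings is the largest $x$ such that every edge lies in at
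least $xK$ of them. We start from a long sequence of density about $1/\chi$ and repeatedly halve its
length.

\paragraph{The initial sequence.}
Let $(y_M)$ be the weights given by Theorem~\ref{thm:LP}, and let $K$ be the least power of two that is
at least $|E|\chi^2$. Take $\lfloor Ky_M/\chi\rfloor$ copies of each matching $M$, and pad with empty
matchings to length $K$. The density is at least $1/\chi-|E|/K\ge(1-1/\chi)/\chi$.

\paragraph{Halving.}
Suppose that the current sequence has length $K\ge2\chi^2$ and density $x\ge1/(2\chi)$. Let
$\eta=1/\lceil K^{1/200}\rceil$. Draw $K/2$ independent labelings $w$ from Lemma~\ref{lem:label}, with
$\eta$ in place of $\eps$, and take the matchings $M(w)$ as the new sequence.

The expected number of new matchings containing a given edge is at least
$\mu:=(1-\eta)xK/2\ge\sqrt K/8$. The flaw of the edge is that this number is less than $(1-\eta)\mu$.
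By Lemma~\ref{lem:conc}(c), it has probability at most $\exp(-\eta^2\sqrt K/16)\le\exp(-\eta^{-6})$. At
most $\Delta\le K\le\exp(1/\eta)$ flaws are located at each vertex, and Lemma~\ref{lem:label}(d) gives
the required locality. So Corollary~\ref{cor:LLL}, with $\eta$ in place of $\eps$, finds $K/2$
matchings of density at least $(1-2\eta)x$.

\paragraph{The final sequence.}
Repeat until $\chi^2\le K<2\chi^2$. The relative losses $2\eta$ add up to at most
\[
\sum_{j\ge1}2(2^j\chi^2)^{-1/200}=O(\eps).
\]
So there is an absolute constant $C_1\ge3$ such that the density always stays at least
$(1-C_1\eps)/\chi$. In particular, the assumption $x\ge1/(2\chi)$ holds at every step. Finally, put
$t=\lfloor(1-C_1\eps)K/\chi\rfloor$ and remove each edge from all but $t$ of the matchings that contain
it. Since $K/\chi\ge\chi$, the ratio $k=K/t$ satisfies both of the stated bounds. \qed

\section{List-Edge Coloring Multigraphs: Proof of Theorem~\ref{thm:main}}\label{sec:main}

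We may assume that $\chi=\chi_e^*(G)$ exceeds any given constant $\chi_0$. Otherwise, for
$C\ge\chi_0^{0.01}$, the lists have at least $2\chi\ge2\Delta$ colors and greedy coloring succeeds.

Apply Lemma~\ref{lem:few} to obtain $\eps$, $k$ and $M_1,\dots,M_K$. Then
$\Delta\le(1-3\eps)k$ and $k=(1+o(1))\eps^{-100}$, and every edge lies in exactly a $1/k$ fraction of
the matchings. Set
\[
\ell=\lceil(1+5\eps)k\rceil,\qquad T=\eps^{-5},\qquad\lambda=\eps^{11}k .
\]
Since $\ell\le\chi+C\chi^{0.99}$ for a suitable $C$, we may shorten every list to exactly $\ell$ colors.
Let $\mathcal C$ be the union of all the lists, and let $L(v)$ be the union of the lists of the edges
at $v$. We will repeatedly use the following tail bound:
\begin{equation}\label{eq:tail}
\text{if $X$ has variance proxy }\eps^{-6}k^{3/2},\text{ then }
\Pr(|X-\ex X|\ge\lambda)\le2\exp(-\eps^{28}\sqrt k/2)\le\exp(-\eps^{-20}).
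\end{equation}

\subsection{The Algorithm}

\paragraph{Heavy and light edges.}
A \emph{bundle} is the set of all edges joining a given pair of vertices. A bundle and its edges are
\emph{heavy} if it has at least $\sqrt k$ edges, and \emph{light} otherwise. If $S$ is a set of light
edges at $v$, of which $s_u$ join $v$ to $u$, then
\begin{equation}\label{eq:light}
\sum_us_u^2\le\sqrt k\,|S|\le k^{3/2}.
\end{equation}
Greedily split the light edges into at most $2k$ matchings, and group these evenly into sets
$E_1,\dots,E_T$, each of maximum degree at most $3\eps^5k$. Let $d_j(v)$ be the degree of $v$ in $E_j$,
and let $d_0(v)$ be the number of heavy edges at $v$.

\paragraph{The invariant.}
We color the heavy edges first, and treat $E_j$ in round $j$. After round $j$ each vertex $v$ has a set
$A_j(v)\subseteq\mathcal C$ of \emph{available} colors. These sets should behave like independent
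random sets of densities
\[
p_j(v)=(1-\eps)\Bigl(1-\frac{d_0(v)+\dots+d_j(v)}{k}-\frac{j\eps}{T}\Bigr),\qquad0\le j\le T .
\]
Note that $\eps\le p_j(v)\le1$, because $\Delta\le(1-3\eps)k$. For a light edge $e=uv$, and for
$v\in V$, $c\in L(v)$ and $i\in[T]$, define the normalized list sizes and color degrees
\[
Y_j(e)=\frac{|L(e)\cap A_j(u)\cap A_j(v)|}{p_j(u)\,p_j(v)},\qquad
Z_j(v,c,i)=\sum_{uv\in E_i}\frac{\ind[c\in A_j(u)]}{p_j(u)} .
\]
Call a light edge $e$ \emph{rich} if $Y_0(e)\ge(1+3\eps)k$, and \emph{poor} otherwise. The invariant
after round $j$ is that, for all rich edges $e$ and all $v,c,i$ as above,
\begin{equation}\label{eq:inv}
Y_j(e)\ge(1+3\eps)k-j\lambda\qquad\text{and}\qquad Z_j(v,c,i)\le d_i(v)+(j+1)\lambda .
\end{equation}

The next two lemmas describe the first step and one round.

\begin{lemma}\label{lem:heavy}
In expected polynomial time we can find a list-edge coloring of the heavy edges, together with disjoint
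sets $R(v),A_0(v)\subseteq\mathcal C$ for each vertex $v$, neither containing a color used at $v$, such
that:
\begin{enumerate}[(a)]
\item $|L(e)\cap R(u)\cap R(v)|\ge\eps^2k/2$ for every light edge $e=uv$;
\item \eqref{eq:inv} holds for $j=0$;
\item every vertex lies on at most $\eps^3k$ poor edges.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:round}
Let $1\le j\le T$, and suppose that \eqref{eq:inv} holds for $j-1$. In expected polynomial time we can
find sets $A_j(v)\subseteq A_{j-1}(v)$ and a list-edge coloring of some of the rich edges of $E_j$ such
that:
\begin{enumerate}[(a)]
\item every color used at $v$ in this coloring lies in $A_{j-1}(v)\setminus A_j(v)$;
\item \eqref{eq:inv} holds for $j$;
\item at each vertex, at most $19\eps^8k$ rich edges of $E_j$ remain uncolored.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:heavy}, and then Lemma~\ref{lem:round} for $j=1,\dots,T$. At any vertex $v$,
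different stages use disjoint sets of colors, and no stage uses a color of $R(v)$. So we have a proper
partial coloring. The uncolored edges are light, and their maximum degree is at most
$\eps^3k+19\eps^8kT=20\eps^3k$. Each of them is therefore adjacent to at most $40\eps^3k<\eps^2k/2$
others. By Lemma~\ref{lem:heavy}(a) we can finish greedily, giving each uncolored edge $e=uv$ a color
from $L(e)\cap R(u)\cap R(v)$. There are polynomially many stages, and each takes expected polynomial
time whatever the outcome of the earlier ones.
\end{proof}

It remains to prove the two lemmas.

\subsection{Proof of Lemma~\ref{lem:heavy}}

\paragraph{The random experiment.}
For each color $c\in\mathcal C$, independently draw a labeling $w_c$ from Lemma~\ref{lem:label}. That
lemma applies because $K<2\chi^2$. Independently, put each color into each set $R(v)$ with probability
$\eps$. Define
\[
A_0(v)=\{c\in\mathcal C\setminus R(v):\ M_{w_c(v)}\text{ has no heavy edge at }v\},
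\]
and, for an edge $e=uv$ in a heavy bundle $B$,
\[
L^*(e)=\{c\in L(e)\setminus(R(u)\cup R(v)):\ M(w_c)\cap B\neq\emptyset\}.
\]
By Lemma~\ref{lem:label}(a), $\Pr(c\in A_0(v))=(1-\eps)(1-d_0(v)/k)=p_0(v)$.

\paragraph{The flaws.}
Each edge $e$ in a heavy bundle $B$ has the flaw $|L^*(e)|<|B|$. We also have a flaw for the failure of
(a) at each light edge, of the bound on each $Z_0(v,c,i)$, and of (c) at each vertex. The bound on
$Y_0$ in \eqref{eq:inv} is just the definition of a rich edge.

Given a flawless outcome, greedily give the edges $e$ of each heavy bundle distinct colors from their
sets $L^*(e)$. Two bundles with a common vertex cannot both use a color $c$, because $M(w_c)$ is a
matching. If $c$ is used at $v$, then $c\notin R(v)$, and $M_{w_c(v)}$ has a heavy edge at $v$, so
$c\notin A_0(v)$. Thus a flawless outcome gives everything the lemma asserts.

At most $k^3\le\exp(1/\eps)$ flaws are located at each vertex. Each is determined by the labels and
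reserves of that vertex and its neighbors, and hence by the variables within distance $\eps^{-4}/2+1$.
By Corollary~\ref{cor:LLL}, it suffices to show that each flaw has probability at most
$\exp(-\eps^{-6})$.

\paragraph{Heavy edges and reserves.}
Let $e$ lie in a heavy bundle $B$. A matching contains at most one edge of $B$. So by
Lemma~\ref{lem:label}(b), each color of $L(e)$ lies in $L^*(e)$ with probability at least
$(1-\eps)^3|B|/k$, independently of the other colors. Hence
$\ex|L^*(e)|\ge(1-\eps)^3(1+5\eps)|B|\ge(1+\eps)|B|$. By Lemma~\ref{lem:conc}(c) with $\delta=\eps/2$,
the flaw of $e$ has probability at most $\exp(-\eps^2\sqrt k/8)$. Similarly, the intersection in (a)
has expected size at least $\eps^2k$, so (a) fails at a given edge with probability at most
$\exp(-\eps^2k/8)$.

\paragraph{Color degrees.}
Fix a color $c$, and let $X_u=\ind[c\in A_0(u)]$. For any $a_u\ge0$,
\begin{equation}\label{eq:proxy}
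\sum_ua_uX_u\quad\text{has variance proxy}\quad3\eps^{-3}\sum_ua_u^2 .
\end{equation}
Indeed, given $w_c$ the terms are independent, so the sum has conditional variance proxy $\sum_ua_u^2$.
Its conditional mean is a sum of the kind treated in Lemma~\ref{lem:label}(c), and the two proxies add.

Now $Z_0(v,c,i)$ has mean $d_i(v)$. By \eqref{eq:light}, \eqref{eq:proxy} and $p_0\ge\eps$, it has
variance proxy $3\eps^{-5}k^{3/2}$. So \eqref{eq:tail} bounds the probability of its flaw.

\paragraph{Poor edges.}
Fix $v$, and let $S$ be the set of light edges $uv$ with $\Cov(X_u,X_v)<-\eps^3$. This set does not
depend on $c$, and it is used only in the analysis. Let $W=\sum_{uv\in S}X_u$. By Cauchy--Schwarz,
\eqref{eq:light} and \eqref{eq:proxy},
\[
\eps^3|S|\le-\Cov(W,X_v)\le\sqrt{\Var W}\le\bigl(3\eps^{-3}k^{3/2}\bigr)^{1/2}.
\]
Therefore $|S|\le2\eps^{-9/2}k^{3/4}\le\eps^3k$.

For a light edge $e=uv$ outside $S$, we have
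$\ex X_uX_v\ge p_0(u)p_0(v)-\eps^3\ge(1-\eps)p_0(u)p_0(v)$. So $Y_0(e)$ is a sum of $\ell\le2k$
independent terms in $[0,\eps^{-2}]$, one for each color of $L(e)$, and its mean is at least
$(1-\eps)\ell\ge(1+3\eps)k+\lambda$. By Lemma~\ref{lem:conc}(a) and \eqref{eq:tail}, $e$ is poor with
probability at most $\exp(-\eps^{-20})$. If (c) fails at $v$, then some light edge at $v$ outside $S$
is poor. This has probability at most $k\exp(-\eps^{-20})\le\exp(-\eps^{-6})$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Write $A=A_{j-1}$ and $p=p_{j-1}$, and for a rich edge $e=uv$ let $L'(e)=L(e)\cap A(u)\cap A(v)$. Since
$T\lambda=\eps^6k$, the invariant gives $Y_{j-1}(e)\ge(1+2\eps)k\ge k/(1-\eps)$. In other words,
\begin{equation}\label{eq:lists}
|L'(e)|\ge\frac{k\,p(u)\,p(v)}{1-\eps}\ge\eps^2k .
\end{equation}

\paragraph{The random experiment.}
Each rich edge $e\in E_j$ independently picks a uniformly random color from $L'(e)$. Fix an ordering of
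the edges. An edge receives the color it picked, unless an earlier adjacent edge picked the same color,
in which case it stays uncolored. This partial coloring is proper.

For $c\in A(v)$, let $q(v,c)$ be the probability that no edge at $v$ picks $c$. It is an explicit
product of at most $\Delta$ rational numbers. If $c\notin L(v)$, then $q(v,c)=1$. Otherwise, an edge
$uv$ can pick $c$ only if $c\in A(u)$. So the union bound, \eqref{eq:lists} and the invariant give
\[
1-q(v,c)\le\frac{(1-\eps)\,Z_{j-1}(v,c,j)}{k\,p(v)}
\le\frac{(1-\eps)(d_j(v)+T\lambda)}{k\,p(v)}=1-\frac{p_j(v)}{p(v)},
\]
where the last step uses $T\lambda=\eps k/T$. In both cases $q(v,c)\ge p_j(v)/p(v)$. We may therefore
flip an independent \emph{equalizing coin} for the pair $(v,c)$, with success probability
$p_j(v)/(p(v)q(v,c))$. Let $A_j(v)$ consist of the colors $c\in A(v)$ that no edge at $v$ picked and
whose coin succeeded. Then (a) holds.

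\paragraph{The flaws.}
We have a flaw for each of the inequalities in \eqref{eq:inv}, and a flaw for the failure of (c) at each
vertex. At most $k^3$ flaws are located at each vertex, and each is determined by the variables within
distance two. By Corollary~\ref{cor:LLL}, it again suffices to bound their probabilities by
$\exp(-\eps^{-6})$.

\paragraph{Color degrees.}
A color of $A(u)$ stays in $A_j(u)$ with probability exactly $p_j(u)/p(u)$. Hence
$\ex Z_j(v,c,i)=Z_{j-1}(v,c,i)$. Group the terms of $Z_j(v,c,i)$ according to the neighbor $u$. The
contribution of $u$ lies in $[0,s_u/\eps]$, where $s_u$ is the number of edges of $E_i$ joining $u$ to
$v$. It depends only on the coin of $(u,c)$ and on the picks of the edges at $u$. So each variable
influences at most two contributions. By Lemma~\ref{lem:conc}(b) and \eqref{eq:light}, $Z_j(v,c,i)$ has
variance proxy $\eps^{-2}k^{3/2}$. By \eqref{eq:tail}, it exceeds $Z_{j-1}(v,c,i)+\lambda$ with
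probability at most $\exp(-\eps^{-20})$.

\paragraph{List sizes.}
Let $e=uv$ be rich, and let $c\in L'(e)$. The probability that no edge at $u$ or $v$ picks $c$ is at
least $q(u,c)q(v,c)$, since this product counts the factors of the edges joining $u$ and $v$ twice. So
$c$ stays available at both endpoints with probability at least $p_j(u)p_j(v)/(p(u)p(v))$, and
$\ex Y_j(e)\ge Y_{j-1}(e)$. The variable $Y_j(e)$ is determined by at most $2k$ picks and at most
$2\ell\le4k$ coins, and changing one of them changes it by at most $\eps^{-2}$. It therefore has
variance proxy $6\eps^{-4}k$. By \eqref{eq:tail}, it falls below $Y_{j-1}(e)-\lambda$ with probability
at most $\exp(-\eps^{-20})$.

\paragraph{Uncolored edges.}
Reveal the picks in order. A rich edge of $E_j$ is adjacent to at most $6\eps^5k$ edges of $E_j$. By
\eqref{eq:lists}, whatever the earlier picks, it stays uncolored with probability at most $6\eps^3$. The
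number of such uncolored edges at a vertex is thus stochastically dominated by a binomial variable with
$\lfloor3\eps^5k\rfloor$ trials and success probability $6\eps^3$. This variable has mean at most
$18\eps^8k$ and variance proxy $k$. Since $\lambda\le\eps^8k$, \eqref{eq:tail} shows that it exceeds
$19\eps^8k$ with probability at most $\exp(-\eps^{-20})$.

This proves Lemma~\ref{lem:round}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
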